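\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\title[The perverse filtration of a hybrid LG model]
{The perverse filtration of a hybrid Landau--Ginzburg model by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

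\begin{abstract}
A theorem of S.~Lee states that the cube of relative cohomology groups of a hybrid
Landau--Ginzburg model computes the perverse Leray filtration, compatibly with monodromy
and, for models of Fano type, with weights. We give a short proof in every rank. For
both the topological and the Hodge-theoretic statement, we decompose a direct image of
the constant sheaf into sheaves of product type and check the claim on these.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $D$ be a simple normal crossing anticanonical divisor in a Fano manifold $X$. The
weight filtration on $H^*(X\setminus D)$ is computed by a cube of Gysin maps between the
strata of $D$. The mirror P=W conjecture of Harder--Katzarkov--Przyjalkowski \cite{HKP}
matches this filtration with the perverse Leray filtration of the mirror, so the latter
should be computed by a cube too. Lee \cite{Lee} constructed such a cube for
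Landau--Ginzburg (LG) models with several potentials. Models of this kind are also
studied in \cite{DKY,Lee2}. Our aim is to simplify the proof of Lee's theorem.

\subsection{Hybrid LG models}
Cohomology has rational coefficients. For $I\subset\{1,\dots,N\}$, let
$\pi_I:\C^N\to\C^I$ be the projection.

\begin{defin}[{\cite[Definitions 3.1, 4.11, 4.12]{Lee}}]
A \textbf{hybrid LG model of rank $N$} is an $n$-dimensional K\"ahler Calabi--Yau
manifold $Y$ with a proper surjective holomorphic map $h=(h_1,\dots,h_N):Y\to\C^N$
which, for some $R>0$, has compatible trivializations of the following kind.
\begin{enumerate}
\item[(T)] For each $I$, the map $h_I=\pi_I\circ h$ is a fiber bundle over
$B_I=\{|z_i|>R,\ i\in I\}\subset\C^I$. In its local trivializations the functions $h_j$,
$j\notin I$, do not depend on the base variables.
\end{enumerate}
For a model of \textbf{Fano type}, $h$ is moreover the restriction over $\C^N$ of a
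morphism $f:Z\to(\bbP^1)^N$, where $Z$ is smooth and projective, $Z\setminus Y$ is a
simple normal crossing divisor, and each $f_i^{-1}(\infty)$ is reduced. (Lee also asks
that $Z\setminus Y$ be anticanonical and that $f$ be semistable at
$(\infty,\dots,\infty)$. We will not use this.)
\end{defin}

Let $t$ be a point of $B=B_{\{1,\dots,N\}}$, with real coordinates unless we say
otherwise. Put
\[
H_I=\{z\in\C^N\mid z_i=t_i \text{ for } i\in I\},\qquad
H(I)=\bigcup_{j\notin I}H_{I\cup\{j\}},\qquad H\{l\}=\bigcup_{|I|=l}H_I,
\]
and let $Y_I$, $Y(I)$, $Y\{l\}$ be the preimages under $h$. Let $Y_{I,sm}$ be the fiber
of $\sum_{j\notin I}h_j:Y_I\to\C$ over a large real number. Moving $t_i$ once around its
circle defines a monodromy operator $T_i$, and we set $T=T_1\cdots T_N$. If $I$ is
obtained from $J$ by deleting its $r$-th element, the \emph{Mayer--Vietoris sign} is
$\epsilon^J_I=(-1)^{r-1}$.

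The following is \cite[Theorem 1.4]{Lee} in its general form
\cite[Proposition 3.5, Theorems 3.6 and 4.21]{Lee}.

\begin{thm}[Lee]\label{thm:main}
Let $h:Y\to\C^N$ be a hybrid LG model.
\begin{enumerate}
\item For each $a$, there are isomorphisms
$V^a_I:=H^{a+n-|I|}(Y_I,Y_{I,sm})\cong H^{a+n-|I|}(Y_I,Y(I))$. The connecting maps
$\rho^J_I:V_J^a\to V_I^a$, for $I\subset J$ with $|J|=|I|+1$, form a commutative cube.
The operators $T_1,\dots,T_N$ act on it by commuting automorphisms.
\item With the differentials $\sum\epsilon^J_I\rho^J_I$, the complexes
\[
V^a_{\{1,\dots,N\}}\to\bigoplus_{|I|=N-1}V^a_I\to\dots\to\bigoplus_{|I|=1}V^a_I\to V^a_\emptyset
\]
are the rows of the $E_1$-page of the spectral sequence for the perverse Leray
filtration $P^h_\bullet$ (see Section~\ref{sec:perverse}). Moreover,
\begin{equation}\label{eq:P}
P^h_{k+l}H^k(Y)=\Ker\bigl(H^k(Y)\to H^k(Y\{l+1\})\bigr).
\end{equation}
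\item If the model is of Fano type, the $T_i$ are unipotent and the cube is a diagram of
limiting mixed Hodge structures. The weight filtration on $H^m(Y_I,Y(I))$ is the
monodromy filtration $W^T_\bullet$ of $\log T$, centered at $m$. The spectral sequence is
one of mixed Hodge structures, and it converges to Deligne's structure on $H^*(Y)$.
\end{enumerate}
\end{thm}

Lee derives (1) and (2) from gluing isotopies and an inductive Mayer--Vietoris
computation on nested linear sections. We replace both by Lemma~\ref{lem:devissage}.
Once each coordinate plane is cut along a ray, $Rh_*\Q$ becomes an iterated extension of
sheaves pulled back by coordinate projections. Such sheaves have the same cohomology on
a distant real affine subspace of codimension $l$ as on $H\{l\}$. This identifies the
spectral sequences of the two flags in one step. As in \cite{Lee}, general linear flags
compute $P^h_\bullet$ by the theorem of de Cataldo--Migliorini \cite{dCM}. The use of
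real flags and real parts is borrowed from the theory of complexified real arrangements;
see for instance \cite{Yos,KaSch}.

\subsection{Hodge theory}
For (3), Lee constructs a multi-indexed Steenbrink complex for every $I$ and assembles
these cosimplicially. We instead rescale the base by one parameter and take nearby
cycles. The limit of $Rh_*\Q$ is built from constant sheaves on coordinate subspaces,
and each vertex of the cube detects exactly one of them, so the weights can be read off.
In place of explicit complexes, this uses the basic properties of mixed Hodge modules
listed in Section~\ref{sec:weight}.

The rescaling is an analogue at infinity of Verdier's specialization \cite{Ver83}. For
one potential, the description of the weights by monodromy goes back to Sabbah
\cite[Appendix]{MT}; see also Dimca--Saito \cite{DS} and Shamoto \cite{Sha}. Qin--Zhang
\cite{QZ} study the Hodge filtration in that case by means of mixed Hodge modules. Lee's
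separate results on $f$-adapted de Rham complexes and LG Hodge numbers are not treated
here.

\subsection{Outline}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:top} proves parts
(1) and (2) of Theorem~\ref{thm:main}, and Section~\ref{sec:hodge} proves part (3). The
Appendix contains a lemma that is needed only when $h$ is not algebraic, and an extension
of the theorem to a hypothesis weaker than (T).

\section{The two filtrations}\label{sec:prelim}

Put $K=Rh_*\Q_Y$. By proper base change, $H^*(X,K)=H^*(h^{-1}X)$ for every locally closed
$X\subset\C^N$. We write $F_X$ for the restriction of a complex $F$ to $X$, extended by
zero. We use homotopy invariance in two forms \cite[\S2.7]{KS}, for a sheaf $G$ on a
space $C$. If $P$ is contractible, then $H^*(C\times P,\mathrm{pr}^*G)=H^*(C,G)$. A sheaf
on $C\times\R^k$ that is locally constant on each $\{x\}\times\R^k$ has the form
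$\mathrm{pr}^*G$.

\subsection{The perverse filtration}\label{sec:perverse}
By definition, $P^h_bH^k(Y)$ is the image of
$H^k(\C^N,{}^{\mathfrak p}\tau_{\le b}K)$. A flag of subsets
$\C^N=X_0\supset\dots\supset X_{N+1}=\emptyset$ gives a spectral sequence
\[
E_1^{-l,b}=H^{b-l}(h^{-1}X_l,\,h^{-1}X_{l+1})\Longrightarrow H^{b-l}(Y),
\]
which is natural for inclusions of flags. Its differential $d_1$ is the connecting map
of a triple.

\begin{thm}[{\cite[Theorem 4.1.1]{dCM}}]\label{thm:dCM}
Suppose that $K$ is algebraically constructible. Let $L_\bullet$ be a Zariski general
flag of affine subspaces of $\C^N$, with $L_l$ of codimension $l$. From $E_2$ on, its
spectral sequence is the perverse Leray spectral sequence, and
$P^h_{k+l}H^k(Y)=\Ker(H^k(Y)\to H^k(h^{-1}L_{l+1}))$.
\end{thm}

Following \cite[\S3]{Lee}, we call the spectral sequence of such a flag \emph{the
spectral sequence for $P^h_\bullet$}. The hypothesis on $K$ is automatic when $h$ is
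algebraic. It holds for every hybrid LG model by Lemma~\ref{lem:algebraic}.

\subsection{The weight filtration}\label{sec:weight}
Let $u$ be the coordinate on $\C$. We write $\psi$ for the unshifted nearby cycle functor
at $u=0$, which takes complexes on $X\times\C^*$ to complexes on $X$. We need the
following facts about algebraic mixed Hodge modules \cite{Sai88,Sai90}.
\begin{enumerate}
\item[(H1)] The functors $f_*,f_!,f^*,\psi$ and their adjunctions lift to complexes of
mixed Hodge modules, and $\psi$ commutes with proper direct images. A morphism is an
isomorphism if the underlying morphism of complexes of sheaves is. Modules on a point are
mixed Hodge structures, and the resulting structure on $H^*(Y)$ is Deligne's
\cite{Sai00}.
\item[(H2)] For $Y$ smooth and $h$ proper, $\pH^b(K)$ is pure of weight $b$. A pure
module of weight $w$ is semisimple as a perverse sheaf, and is a direct sum of modules
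with strict irreducible support. A summand that is a shifted local system on a smooth
support of dimension $d$ is a variation of Hodge structure of weight $w-d$.
\item[(H3)] The functor $\psi[-1]$ is exact. If $M$ is pure of weight $w+1$ on
$X\times\C^*$, the weight filtration of $\psi M[-1]$ is the monodromy filtration centered
at $w$.
\end{enumerate}

\section{Topology of hybrid Landau--Ginzburg models}\label{sec:top}

Let $F$ be a bounded complex of sheaves on $\C^N$ such that
\begin{equation}\label{eq:star}
\text{the cohomology sheaves of $F$ are locally constant on every slice }
B_I\times\{z'\},\quad z'\in\C^{I^c}.
\end{equation}
By (T), this holds for $F=K$. Choose open sets $U_1,\dots,U_N\subset\{|z|>R\}$, each
homeomorphic to a disc. Put $C_j=\C\setminus U_j$ and $C_J=\prod_{j\in J}C_j$. For
$X\subset\C^N$, write $X[J]=X\cap\pi_J^{-1}(C_J)$.

\begin{lem}\label{lem:devissage}
Let $X'\subset X$ be locally closed subsets of $\C^N$. Suppose that for every $J$,
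including $J=\emptyset$, the sets $X[J]$ and $X'[J]$ are either both empty or both
trivial bundles over $C_J$ with contractible fibers. Then $H^*(X,F)\to H^*(X',F)$ is an
isomorphism.
\end{lem}

\begin{proof}
The complexes for which the restriction is an isomorphism form a triangulated category
$\mathcal D$. Let $G$ be a sheaf on $C_J$, extended by zero to $\C^J$. Then
$\pi_J^*G\in\mathcal D$, because the two groups are both zero or both equal to
$H^*(C_J,G)$.

Put $S_J=C_J\times\prod_{i\notin J}U_i$. The sheaf $(\pi_J^*G)_{S_J}$ has the
Mayer--Vietoris resolution
\[
0\to(\pi_J^*G)_{S_J}\to\pi_J^*G\to
\bigoplus_{\substack{J'\supset J\\|J'|=|J|+1}}\pi_{J'}^*G^{J'}\to
\bigoplus_{\substack{J'\supset J\\|J'|=|J|+2}}\pi_{J'}^*G^{J'}\to\cdots,
\]
where $G^{J'}$ is the pullback of $G$ to $C_{J'}$. So it lies in $\mathcal D$ too.

The sets $S_J$ partition $\C^N$, and $\bigcup_{J'\supset J}S_{J'}$ is closed. Hence each
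cohomology sheaf $\mathcal F$ of $F$ is an iterated extension of the sheaves
$\mathcal F_{S_J}$. By \eqref{eq:star} and homotopy invariance, $\mathcal F_{S_J}$ has the
form $(\pi_J^*G)_{S_J}$. Therefore $F\in\mathcal D$.
\end{proof}

We thicken $H_I$ to the open set $A_I=\{z\mid z_i\in U_i\text{ for }i\in I\}$, and define
$A(I)$ and $A\{l\}$ in the same way as $H(I)$ and $H\{l\}$. Call a flag $L_\bullet$ of
affine subspaces \emph{distant} if it is defined over $\R$ and
\[
\pi_J(L_l)=\C^J\ \text{ for }|J|\le N-l,\qquad
\pi_J(L_l)\cap[-R,R]^J=\emptyset\ \text{ for }|J|>N-l .
\]
A general real flag satisfies the first condition and has $0\notin\pi_J(L_l)$ for
$|J|>N-l$. So its dilate by any large real number $M$ is distant. Real flags are Zariski
dense, and a flag in a Zariski open set stays there under all but finitely many
dilations. Hence there are distant flags to which Theorem~\ref{thm:dCM} applies. Starting
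from a general real flag inside $\{\sum z_i=1\}$, we also get distant flags with
$L_1=\{\sum z_i=M\}$.

\begin{prop}\label{prop:compare}
The following inclusions induce isomorphisms on $H^*(-,F)$.
\begin{enumerate}
\item $\bigcup_{I\in\mathcal I}H_I\subset\bigcup_{I\in\mathcal I}A_I$, for any
$t\in\prod U_i$ and any collection $\mathcal I$ of index sets.
\item $L_l\subset A\{l\}$, for a distant flag $L_\bullet$, when every $U_i$ is the slit
region $\{|z|>R\}\setminus\sqrt{-1}\,\R_{<0}$.
\end{enumerate}
\end{prop}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:devissage}.

(1) Only the $I\in\mathcal I$ that are disjoint from $J$ contribute over $C_J$. If there
are none, both sets are empty there. Otherwise each is the product of $C_J$ with the
corresponding union in $\C^{J^c}$. The union of the $H_I$ is star-shaped about $t$. The
union of the $A_I$ is contractible by the nerve theorem, since every intersection of these
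open sets is a nonempty product of discs and planes.

(2) Here $\re C_j=[-R,R]$. The subspace $\pi_J(L_l)$ is defined over $\R$, so it contains
the real part of each of its points. For $|J|>N-l$ it therefore misses $C_J$. This says
that $L_l\subset A\{l\}$, and for such $J$ both sets are empty over $C_J$. For
$|J|\le N-l$, the map $L_l\to\C^J$ is a trivial bundle of affine spaces, and $A\{l\}$ is
a trivial bundle over $C_J$ with contractible fiber, as in (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
Take the slit regions and a distant flag. By Proposition~\ref{prop:compare} and the five
lemma, the inclusions
\begin{equation}\label{eq:flags}
L_\bullet\subset A\{\bullet\}\supset H\{\bullet\}
\end{equation}
induce isomorphisms on all relative cohomology groups. So the three flags have isomorphic
spectral sequences and define the same filtration on $H^*(Y)$. Choosing $L_\bullet$ as in
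Theorem~\ref{thm:dCM}, we obtain \eqref{eq:P}, and the spectral sequence for
$P^h_\bullet$ becomes that of $H\{\bullet\}$. By excision,
\[
E_1^{-l,\,a+n}=H^{a+n-l}(Y\{l\},Y\{l+1\})=\bigoplus_{|I|=l}H^{a+n-l}(Y_I,Y(I)).
\]

Next, $K|_{H_I}$ satisfies \eqref{eq:star} on $H_I\cong\C^{I^c}$. Apply \eqref{eq:flags}
there, with $L_1=\{\sum_{j\notin I}z_j=M\}$, and let $Y_{I,sm^{(2)}}$ be the preimage of
$L_2$. We get a commutative square whose rows are connecting maps:
\[
\begin{tikzcd}
H^{m-1}(Y_{I,sm},Y_{I,sm^{(2)}})\arrow[r]\arrow[d,"\cong"'] &
H^m(Y_I,Y_{I,sm})\arrow[d,"\cong"]\\
\displaystyle\bigoplus_{J\supset I,\ |J|=|I|+1}H^{m-1}(Y_J,Y(J))\arrow[r,"\sum\partial^J_I"] &
H^m(Y_I,Y(I)).
\end{tikzcd}
\]
The right column is the isomorphism in (1). Read along the top row, $\partial^J_I$ is the
inclusion of a summand followed by the connecting map, which is how Lee defines the edges
of the cube. Restricting the flag $Y\{\bullet\}$ to $Y_I$ shows that the bottom row is the
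component of $d_1$ with target $H^m(Y_I,Y(I))$.

Since $d_1^2=0$, every square formed by the $\partial^J_I$ anticommutes. We normalize signs
by setting $\rho^J_I=\epsilon^J_I\partial^J_I$. Then every square commutes and
$d_1=\sum\epsilon^J_I\rho^J_I$.

Finally, let $t$ vary in $B$ and take the $U_i$ to be small discs. By
Proposition~\ref{prop:compare}(1), the restriction
$H^*(h^{-1}A_I,h^{-1}A(I))\to H^*(Y_I,Y(I))$ is an isomorphism for every $t\in\prod U_i$.
These restrictions commute with excision, with connecting maps, and with shrinking the
discs. So the cube is a diagram of local systems on $B$, and the generators $T_i$ of
$\pi_1(B)=\Z^N$ act on it.
\end{proof}

The kernel of a restriction map is an ideal. Hence \eqref{eq:P} also gives Lee's bound on
cup products \cite[Theorem 1.11]{Lee}, with no need for a compactification.

\begin{cor}
For $0\le a_1,a_2\le N$, the cup product maps
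$P^h_{k_1+a_1}H^{k_1}(Y)\otimes P^h_{k_2+a_2}H^{k_2}(Y)$ into
$P^h_{k_1+k_2+\min(a_1,a_2)}H^{k_1+k_2}(Y)$.
\end{cor}

\begin{rem}
Lee's isotopies move $z_i$ inside the half-plane $\{\re z>R\}$, which is contained in our
slit region. The larger region is needed to obtain $L_l\subset A\{l\}$ when $N\ge3$.
Indeed, a general line in $\C^3$ contains points at which two coordinates have real part
at most $R$.
\end{rem}

\section{Hodge theory of hybrid Landau--Ginzburg models}\label{sec:hodge}

In this section the model is of Fano type. Thus $h$ is algebraic, and $K$ is a complex of
mixed Hodge modules.

\subsection{Collapsing the discs}
Regard $\C^I$ as a coordinate subspace of $\C^N$. Let $\Q_I$ be its constant sheaf and
$O_I=(\C^*)^I$ its open torus. Let $\cT$ be the triangulated category of complexes of
sheaves generated by the $\Q_I$.

Let $c:\C\to\C$ be the continuous radial map that is zero for $|z|\le R$, equals
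$2(|z|-R)z/|z|$ for $R\le|z|\le2R$, and is the identity for $|z|\ge2R$. Applying it to
every coordinate gives a proper map $c:\C^N\to\C^N$. Put $\bar K=Rc_*K$. The preimage of
$O_I$ under $c$ is $B_I\times\{|z|\le R\}^{I^c}$. So by (T), the map $c\circ h$ is a fiber
bundle over $O_I$. Therefore:
\begin{enumerate}
\item[(W)] The cohomology sheaves of $\bar K$ are locally constant on every $O_I$.
\end{enumerate}

\begin{lem}\label{lem:unipotent}
The $T_i$ are unipotent on $H^*(Y_I)$ and on $H^*(Y_I,Y(I))$, and $\bar K\in\cT$.
\end{lem}

\begin{proof}
If $i\notin I$, then $T_i$ is trivial on $H^*(Y_I)$. For $i\in I$ we recall the usual
argument. Let $Z'$ be a general fiber of $(f_j)_{j\in I\setminus\{i\}}$. By generic
smoothness, near a pole of $f_i$ the variety $Z'$ has coordinates in which
$1/f_i=x_1\cdots x_k$ and $Z'\setminus Y=\{x_1\cdots x_{k'}=0\}$, with $k\le k'$. Rotating
$x_1$ trivializes the local Milnor fibration on $Y\cap Z'$. So, for the inclusion
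$\iota:Y\cap Z'\to Z'$, the monodromy is trivial on the cohomology sheaves of
$\psi_{1/f_i}R\iota_*\Q$. It is therefore unipotent on the hypercohomology, which is
$H^*(Y_I)$. The claim for $H^*(Y_I,Y(I))$ follows by Mayer--Vietoris.

By (W), the cohomology sheaves of $\bar K$ are locally constant along the open rays in the
fibers of the vector bundle $\pi_I$. For such a complex, the direct image equals the
restriction to the zero section \cite[Proposition 3.7.5]{KS}. Thus
$\bar K|_{\C^I}\cong R\pi_{I*}\bar K=Rc_*Rh_{I*}\Q$, and the local systems in (W) are the
$H^q(Y_I)$. Their monodromy operators commute and are unipotent, so they are iterated
extensions of constant sheaves. Finally, $\Q_{O_I}\in\cT$, because it has a Mayer--Vietoris
resolution by the $\Q_J$ with $J\subset I$.
\end{proof}

\subsection{The limit}
Define $\mu(z,u)=z/u$ and $p(z,u)=u$ on $\C^N\times\C^*$. For a complex $F$ on $\C^N$ and a
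locally closed subvariety $X\subset\C^N$, put
\[
S(F)=\psi\mu^*F,\qquad \Phi_X(F)=R\Gamma(\C^N,F_X),\qquad
\Lambda_X(F)=\psi\,Rp_*\bigl((\mu^*F)_{X\times\C^*}\bigr).
\]
Let $X_I=\{z\mid z_i=1\text{ if and only if }i\in I\}$. By generic base change, the stalk
of $R^mp_*((\mu^*K)_{X_I\times\C^*})$ at a small $u\ne0$ is $H^m(Y_I,Y(I))$, formed with
$t=(1/u,\dots,1/u)$. Hence $H^m\Lambda_{X_I}(K)$ is the \emph{limiting mixed Hodge
structure} on $H^m(Y_I,Y(I))$ as $t\to\infty$ along the diagonal. Its monodromy is
$T^{-1}$.

\begin{lem}\label{lem:limit}
We have $S(K)\in\cT$. For $X=X_I$, there is an isomorphism
$\Lambda_X(K)\cong\Phi_X(S(K))$ of complexes of mixed Hodge structures that commutes with
monodromy.
\end{lem}

\begin{proof}
For any bounded complex of sheaves $F$ there are natural base change morphisms
\begin{equation}\label{eq:bc}
\Lambda_X(F)\longrightarrow R\Gamma\bigl(\C^N,\psi((\mu^*F)_{X\times\C^*})\bigr)
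\longleftarrow\Phi_X(S(F)),
\end{equation}
and they commute with monodromy. After factoring $p$ through $\bbP^N\times\C^*$, they are
built from proper direct images and from the adjunction morphisms $\psi j_*\to j_*\psi$,
$j_!\psi\to\psi j_!$ and $i^*\psi\to\psi i^*$, for open embeddings $j$ and closed
embeddings $i$. So for $F=K$ they lift to mixed Hodge modules. By (H1) it suffices to show
that they are isomorphisms topologically.

If $F=\Q_J$, then $\mu^*F$ is a constant family over $\C^*$, because $\C^J$ is stable
under scaling. Hence $S(F)=F$ and both arrows are isomorphisms. It follows that for every
$F\in\cT$ we have $S(F)\in\cT$ and both arrows are isomorphisms. By
Lemma~\ref{lem:unipotent}, this applies to $\bar K$.

To pass to $K$, let $\Delta=\{|u|<1/(2R)\}$ and define a self-map of $\C^N\times\Delta$ by
\[
\tilde c(z,u)=(u\,c(z/u),\,u),\qquad\tilde c(z,0)=(z,0).
\]
It moves each coordinate by at most $R|u|$, so it is continuous and proper. It commutes
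with $p$, and each hypersurface $\{z_i=1\}$ is its own preimage. In the coordinates
$(z/u,u)$ it is $c\times\mathrm{id}$, so $R\tilde c_*\mu^*K=\mu^*\bar K$. As $\tilde c$ is
the identity over $u=0$, proper base change gives $S(\bar K)=S(K)$ and identifies the
diagram \eqref{eq:bc} for $\bar K$ with the one for $K$.
\end{proof}

\begin{prop}\label{prop:weights}
The weight filtration of $H^m\Lambda_{X_I}(K)$ is the monodromy filtration centered at $m$.
\end{prop}

\begin{proof}
Write $\Phi=\Phi_{X_I}$. By Lemma~\ref{lem:limit}, we may work with $H^m\Phi(S(K))$. The
functor $\mu^*[1]$ is exact and raises weights by one. So by (H2) and (H3), the weight
filtration of $Q_b:=\pH^bS(K)=S(\pH^bK)$ is the monodromy filtration centered at $b$.
Since $S(K)\in\cT$, every composition factor of the perverse sheaf $Q_b$ is one of the
simple objects $\Q_J[|J|]$.

We compute $\Phi$ on these. If $I\not\subset J$, then $\C^J$ misses $X_I$ and
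$\Phi(\Q_J)=0$. If $I\subsetneq J$, then $\Phi(\Q_J)=0$ by the K\"unneth formula, because
$H^*(\C,\{1\})=0$. If $I=J$, then $\C^I\cap X_I$ is a single point and $\Phi$ takes the
stalk there. So on modules with these composition factors, $\Phi$ is concentrated in degree
$-|I|$ and $\phi=H^{-|I|}\Phi$ is an exact functor. In particular,
\[
H^m\Phi(S(K))=\phi(Q_{m+|I|}).
\]

By (H2), $\mathrm{Gr}^W_wQ_b$ is a direct sum, over $J$, of variations of Hodge structure
of weight $w-|J|$ on $\C^J$. The functor $\phi$ kills the summands with $J\ne I$ and takes
a fiber of the remaining one. So $\phi(\mathrm{Gr}^W_wQ_b)$ is pure of weight $w-|I|$, and
therefore $\phi(W_wQ_b)=W_{w-|I|}\phi(Q_b)$. An exact functor preserves monodromy
filtrations. Hence the weight filtration of $\phi(Q_{m+|I|})$ is the monodromy filtration
centered at $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
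Unipotence is Lemma~\ref{lem:unipotent}, and Proposition~\ref{prop:weights} identifies the
weight filtration with $W^T_\bullet$. The closed sets $X\{l\}=\bigcup_{|I|\ge l}X_I$ give
triangles of complexes of mixed Hodge structures
\[
\bigoplus_{|I|=l}\Lambda_{X_I}(K)\to\Lambda_{X\{l\}}(K)\to\Lambda_{X\{l+1\}}(K)\xrightarrow{+1}.
\]
Their long exact sequences are those of the pairs $(Y\{l\},Y\{l+1\})$. So the spectral
sequence of the flag $H\{\bullet\}$ is one of mixed Hodge structures, and each $\rho^J_I$ is
a morphism of such. Its abutment is $H^*\Lambda_{\C^N}(K)$. In the coordinates $(z/u,u)$ the
family $\mu^*K$ is constant, so this is $H^*(Y)$ with Deligne's structure.
\end{proof}

\appendix
\section{On the local triviality condition}

\subsection{Holomorphic potentials}

\begin{lem}\label{lem:algebraic}
For every hybrid LG model, $K$ is algebraically constructible.
\end{lem}

\begin{proof}
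Since $h$ is proper and holomorphic, $K$ is analytically constructible \cite[\S8.5]{KS}.
The points near which its cohomology sheaves are not all locally constant form a nowhere
dense closed analytic set $\Sigma$. By (T), near any point with $|z_i|>R$, the complex $K$
is a pullback under the projection that forgets $z_i$. So $\Sigma$ is locally invariant
there under translations in $z_i$.

By the identity principle, an irreducible component of $\Sigma$ is therefore either
invariant under all translations in $z_i$ or contained in $\{|z_i|\le R\}$. It is thus the
product of some $\C^I$ with an irreducible analytic subset of $\C^{I^c}$ lying in
$\{|z|\le R\}^{I^c}$. That subset is compact, so it is a point. All components meet the
compact set $\{|z|\le R\}^N$, so there are finitely many. The restriction of $K$ to each of
them has the same local invariance, and we conclude by induction on $N$.
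\end{proof}

\subsection{A weaker hypothesis}
This subsection is not used above. The last proof shows that (T), taken literally, is
restrictive. It fails for \cite[Example 3.9]{Lee}, a double cover of $\C^2$ branched along
$\{b(a^2b-4)=0\}$. That example does satisfy (W) with $R=2$: when one coordinate has modulus
greater than $2$, the branch points in the other coordinate are distinct and have modulus
less than $2$. It is therefore covered by the following extension.

\begin{prop}
Theorem~\ref{thm:main} remains true if $h$ is algebraic and \textup{(T)} is replaced by
\textup{(W)}.
\end{prop}

\begin{proof}
Section~\ref{sec:hodge} uses (T) only through (W), and (W) passes to $K|_{H_I}$. So it
suffices to prove Proposition~\ref{prop:compare} for $K$, with the flags that we used. The
complex $\bar K$ satisfies \eqref{eq:star} with $R=0$, so the proposition holds for
$\bar K$ and the regions $c(U_i)$. The sets $H_I$ and $A_I$ are the preimages under $c$ of
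the corresponding sets for $\bar K$. This gives (1) for $K$.

For (2), write $L_l=\lambda^{-1}(M\lambda(x))$, where $\lambda:\C^N\to\C^l$ is linear and
$x$ is a real vector in a general direction. Off a hypersurface in $\C^l$, the complexes
$R\lambda_*K$ and $R\lambda_*\bar K$ have locally constant cohomology and commute with base
change \cite[Corollaire 5.1]{Ver76}. The distance from $M\lambda(x)$ to this hypersurface
tends to infinity with $M$. Fix $r>\sup|\lambda\circ c-\lambda|$, and let $D_k$ be the
preimage under $\lambda$ of the open ball of radius $kr$ about $M\lambda(x)$. For large $M$,
\[
L_l\subset D_1\subset c^{-1}D_2\subset D_3\subset c^{-1}D_4\subset A\{l\},
\]
and each inclusion $L_l\subset D_k$, $k\le4$, induces an isomorphism on cohomology for both
$K$ and $\bar K$. Hence $D_1\subset D_3$ and $c^{-1}D_2\subset c^{-1}D_4$ induce
isomorphisms on $H^*(-,K)$, and therefore so do the three middle inclusions. The last
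inclusion does too, by (2) for $\bar K$.
\end{proof}

\end{document}
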